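\documentclass[]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathcal{C}_+}

\title{Necessary and sufficient conditions for global delay-independent stability in monotone systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Local asymptotic stability of a monotone system is known to survive arbitrary delays. For global asymptotic stability of general nonlinear systems only sufficient conditions have been available, such as the existence of an undelayed trajectory that descends from infinity in every component. We give exact conditions. Every monotone delayed system with undelayed vector field $F$ is globally asymptotically stable if and only if the origin is the only equilibrium and every point lies below a point at which $F\le0$. For globally Lipschitz systems the exact condition is strictly weaker: delay-independent global stability is equivalent to global stability of $\dot z=D(t)F(z)$ for all diagonal $D(t)$ with entries between positive constants. Constant matrices $D$ suffice in the plane, but not in dimension three or higher. Global stability of the undelayed system alone is not enough. We exhibit a planar, analytic, globally Lipschitz system that is globally asymptotically stable without delay and has unbounded solutions for every positive delay.
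\end{abstract}

\section{Introduction} \label{sec:intro}

Models of populations, biochemical reactions and communication networks often preserve the componentwise order of their states. Such monotone systems have a well-developed qualitative theory, which extends to delay differential equations under a quasimonotonicity condition~\cite{smith}. One of their most useful features is insensitivity to delays. A stable linear monotone system remains stable however its nonnegative terms are delayed, and it is natural to ask how much of this is true without linearity.

The local question is settled. Following results of Devane and Lestas~\cite{dl}, it was shown by Feyzmahdavian, Besselink and Johansson~\cite{fbj} that local asymptotic stability is equivalent to its delay-independent version, and also to local D-stability, that is, stability under positive rescaling of the components of the vector field. Global stability is known to be preserved for homogeneous~\cite{mv,bmv} and subhomogeneous~\cite{bm,fcj} systems, and for planar systems under an additional assumption~\cite{bmvc}. As reported in~\cite{dl}, it was conjectured in~\cite{bmv} that homogeneity can be relaxed. The main theorem of~\cite{dl} does this for systems having an undelayed trajectory that converges in forward time and tends to infinity in every component in backward time. Its proof produces arbitrarily large points at which the vector field is nonpositive, and such points also underlie the tests in~\cite{fcj,fbj}. To our knowledge, it has not been determined whether any hypothesis beyond undelayed global stability is needed, or what the weakest such hypothesis is.

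This paper answers both questions. The answers can be expressed through one family of ordinary differential equations, in which the decreasing components of the undelayed system $\dot z=F(z)$ are slowed down:
\begin{equation} \label{eq:H}
\dot z=H_\epsilon(z):=\max\{F(z),\epsilon F(z)\},\qquad 0\le\epsilon\le1.
\end{equation}
Suppose that the undelayed system, which is the case $\epsilon=1$, is globally asymptotically stable. We prove that this property passes to \emph{all} monotone delayed versions of the system exactly when the solutions of~\eqref{eq:H} are bounded for $\epsilon=0$. For globally Lipschitz $F$, it passes to all \emph{globally Lipschitz} delayed versions exactly when they are bounded for every $\epsilon>0$. The latter is a global equivalence between delay-independent stability and D-stability, and it covers systems for which arbitrarily large points with $F\le0$ do not exist. The three conditions $\epsilon=1$, $\epsilon>0$ and $\epsilon=0$ are distinct already in the plane. In particular, the strongest form of the conjecture, that undelayed global stability suffices, is false.

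Notation is fixed in Section~\ref{sec:notation} and the class of systems in Section~\ref{sec:probform}. The results are stated in Section~\ref{sec:convres} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} relates them to earlier criteria, and Section~\ref{sec:conclusions} concludes. Appendix~A contains the comparison properties that we use, and Appendix~B treats constant scalings.

\section{Notation} \label{sec:notation}

Inequalities between vectors, and their maxima and minima, are understood componentwise. We write $x\vee y$ and $x\wedge y$ for the maximum and minimum, $x^+=x\vee0$ and $x^-=(-x)^+$. The relation $x\gg y$ means $x_i>y_i$ for every $i$. The norm $|\cdot|$ is the maximum norm, $1_n$ is the vector of ones, and $\R^n_+=\{x\colon x\ge0\}$.

For $r>0$, let $\Cp$ be the set of continuous maps $[-r,0]\to\R^n_+$, with the pointwise order and the supremum norm. The constant map with value $v$ is denoted by $\hat v$, and $x_t\in\Cp$ is the segment $x_t(s)=x(t+s)$. We abbreviate ``globally asymptotically stable'' to GAS.

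\section{Problem formulation} \label{sec:probform}

Throughout, $F\colon\R^n_+\to\R^n$ is locally Lipschitz, $F(0)=0$, and $F$ is quasimonotone:
\begin{equation} \label{eq:qm}
x\le y\text{ and }x_i=y_i\ \Rightarrow\ F_i(x)\le F_i(y).
\end{equation}
The fields $H_\epsilon$ inherit these properties. The undelayed system is
\begin{equation} \label{eq:undel}
\dot y(t)=F(y(t)).
\end{equation}
Delays can be inserted into~\eqref{eq:undel} in many ways, and a criterion stated in terms of $F$ alone, like that of~\cite{dl}, is a statement about all of them.

\begin{defn} \label{def:real}
A \emph{realization} of $F$ is a system
\begin{equation} \label{eq:del}
\dot x(t)=G(t,x_t),
\end{equation}
with any delay bound $r>0$, where $G\colon\R_+\times\Cp\to\R^n$ is continuous, is locally Lipschitz in its second argument, and satisfies the following for all $t$ and $i$.
\begin{itemize}
\item[(R1)] If $\phi\le\psi$ and $\phi_i(0)=\psi_i(0)$, then $G_i(t,\phi)\le G_i(t,\psi)$.
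\item[(R2)] $G(t,\hat v)=F(v)$ for all $v\in\R^n_+$.
\item[(R3)] For each $b>0$ there is $K>0$, independent of $t$, such that whenever $\phi\le\hat v$ and $|v|\le b$,
\begin{equation} \label{eq:R3}
G_i(t,\phi)\le F_i(v)+K\big(v_i-\phi_i(0)\big).
\end{equation}
\end{itemize}
The realization is \emph{uniform} if the same $K$ serves for all $b$.
\end{defn}

Condition (R3) is a mild regularity requirement. It holds for the \emph{additive} systems of~\cite{dl},
\begin{equation} \label{eq:add}
\dot x(t)=f(x(t))+g^t(x_t),\qquad F(v)=f(v)+g^t(\hat v),
\end{equation}
in which $f$ is quasimonotone and locally Lipschitz and $g^t$ is order-preserving. Indeed, $g^t(\phi)\le g^t(\hat v)$, and $K$ can be taken to be a Lipschitz constant of $f$ on $[0,b1_n]$. Thus \eqref{eq:add} is uniform when $f$ is globally Lipschitz.

Condition (R3) also follows from (R1) and (R2) if $G$ is Lipschitz in $\phi$ on bounded sets, uniformly in $t$. To see this, put $\psi_i=\phi_i\vee\phi_i(0)$ and $\psi_j\equiv v_j$ for $j\ne i$. Then $G_i(t,\phi)\le G_i(t,\psi)$ and $\|\psi-\hat v\|=v_i-\phi_i(0)$. A global Lipschitz constant gives a uniform realization. Heterogeneous, distributed and time-varying delays are all included, as are the nonadditive systems of~\cite{fbj} with bounded delays. System~\eqref{eq:undel} is itself a realization.

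Solutions of~\eqref{eq:del} exist locally and are unique~\cite{hale}, and they remain in $\R^n_+$ by (R1) and (R2). A bounded solution exists for all future time, since by (R3) its derivative is bounded above, so that it has a limit at any finite endpoint. We call a system GAS if the origin is stable and every solution with nonnegative initial data exists for all future time and tends to $0$.

The following one-delay realizations will turn out to be decisive:
\begin{equation} \label{eq:test}
\dot x(t)=F(x(t))+\kappa(x(t))\,\big(x(t-\tau)-x(t)\big)^+ .
\end{equation}
Here $\tau>0$ is constant and the \emph{gain} $\kappa\colon\R^n_+\to\R_+$ is order-preserving and locally Lipschitz. For constant $\kappa$, system~\eqref{eq:test} has the form~\eqref{eq:add} with $f(x)=F(x)-\kappa x$ and $g^t(\phi)=\kappa\,(\phi(0)\vee\phi(-\tau))$.

\section{Convergence results} \label{sec:convres}

Our first result identifies the weakest property of the undelayed system that makes every realization GAS.

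\begin{thm} \label{thm:all}
The following are equivalent.
\begin{itemize}
\item[(a)] Every realization of $F$ is GAS.
\item[(b)] For some $\tau>0$, system~\eqref{eq:test} is GAS for every gain $\kappa$.
\item[(c)] The origin is the only zero of $F$, and for every $w\in\R^n_+$ there is $v\ge w$ with $F(v)\le0$.
\item[(d)] System~\eqref{eq:undel} is GAS, and for every $w\in\R^n_+$ it has a solution such that, for some $T>0$, $y(T)\le y(0)$ and $y(t)\ge w$ on $[0,T]$.
\end{itemize}
If~\eqref{eq:undel} is GAS and these conditions fail, then there is a single gain $\kappa$ for which~\eqref{eq:test} has an unbounded solution for every $\tau>0$.
\end{thm}

\begin{rem} \normalfont
Condition (d) replaces the trajectory from infinity in~\cite[Theorem~1]{dl} by finite pieces of trajectories. For additive systems, the sufficiency of (c) is contained in~\cite[Theorem~1]{fcj} and in the proofs of~\cite{dl}; see also test T3 of~\cite{fbj}. The new assertion is its necessity.
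\end{rem}

The destabilizing gain in Theorem~\ref{thm:all} may grow very quickly. When such growth is excluded, a weaker condition becomes necessary and sufficient. This is our main result.

\begin{thm} \label{thm:lip}
Let $F$ be globally Lipschitz. The following are equivalent.
\begin{itemize}
\item[(a)] Every uniform realization of $F$ is GAS.
\item[(b)] For some $\tau>0$, system~\eqref{eq:test} is GAS for every constant $\kappa\ge0$.
\item[(c)] System~\eqref{eq:H} is GAS for every $\epsilon\in(0,1]$.
\item[(d)] The system $\dot z=D(t)F(z)$ is GAS for every measurable diagonal matrix function $D$ whose diagonal entries are bounded above and below by positive constants.
\end{itemize}
\end{thm}

\begin{rem} \normalfont
The systems in (b) are additive. Hence (c) is also necessary and sufficient for GAS of all systems~\eqref{eq:add} with undelayed field $F$ and globally Lipschitz $f$. For given $r$ and $K$, the proof uses (c) only for one explicit value of $\epsilon$, which depends on $n$, $r$, $K$ and the Lipschitz constant of $F$.
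\end{rem}

\begin{cor} \label{cor:plane}
For $n=2$, the conditions of Theorem~\ref{thm:lip} hold if and only if $\dot z=DF(z)$ is GAS for every constant diagonal matrix $D$ with positive diagonal.
\end{cor}

Appendix~B shows that Corollary~\ref{cor:plane} is false for every $n\ge3$. The next theorem shows that GAS of~\eqref{eq:undel} does not imply the conditions above, even for very regular systems.

\begin{thm} \label{thm:cex}
Let $\sigma(s)=1-e^{-s}$, and consider on $\R^2_+$ the globally Lipschitz, quasimonotone field
\begin{equation} \label{eq:cexF}
\begin{aligned}
F_1(x)&=-\sigma(x_1)\big(\sigma(x_1)+e^{-x_2}\big),\\
F_2(x)&=\sigma(x_1)-\sigma(x_2)e^{-x_2}.
\end{aligned}
\end{equation}
The additive system
\begin{equation} \label{eq:cex}
\begin{aligned}
\dot x_1(t)&=F_1(x(t))-x_1(t)+x_1(t-\tau),\\
\dot x_2(t)&=F_2(x(t))
\end{aligned}
\end{equation}
is GAS and locally exponentially stable for $\tau=0$, and has an unbounded solution for every $\tau>0$.
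\end{thm}

All three theorems rest on the following lemma, which shows that escape to infinity is the only way in which delays can destroy global stability. It involves the no-joint-increase condition of~\cite{ruffer}:
\begin{equation} \label{eq:N}
v\in\R^n_+\text{ and }F(v)\ge0\ \Rightarrow\ v=0. \tag{N}
\end{equation}

\begin{lem} \label{lem:dich}
If~\eqref{eq:N} holds, then in every realization the origin is stable and every bounded solution tends to $0$. If~\eqref{eq:N} fails, no realization is GAS. Hence a given realization is GAS if and only if~\eqref{eq:N} holds and all its solutions are bounded.
\end{lem}

\begin{rem} \normalfont
The necessity of~\eqref{eq:N} is known~\cite[Lemma~1]{fcj}, and the convergence proof is an instance of the classical method of upper limits~\cite{hhg}. That proof, the stability proof and the implication (c)$\Rightarrow$(a) of Theorem~\ref{thm:all} use only~\eqref{eq:R3} along solutions. They therefore apply unchanged to unbounded delays $\tau(t)$ with $t-\tau(t)\to\infty$.
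\end{rem}

\section{Proofs of the results} \label{sec:proofs}

Let $\Theta_t$ denote the local semiflow of $\dot z=F^+(z)$, which is~\eqref{eq:H} with $\epsilon=0$. It is order-preserving, its orbits are nondecreasing, and its equilibria are the points with $F\le0$. It is a continuous-time analogue of the augmented gain operator of small-gain theory (see, e.g.,~\cite{kz}). We use the comparison results of Appendix~A, Lemmas~\ref{lem:ode} and~\ref{lem:dde}, to show that $\Theta$ gives both upper and lower bounds.

\begin{lem} \label{lem:theta}
Let $p\in\R^n_+$. The following hold whenever the terms involved are defined.
\begin{itemize}
\item[(i)] If $F_i(\Theta_t(p))<0$, then $\Theta_t(p)_i=p_i$.
\item[(ii)] If $x$ solves a realization and $x_{t_0}\le\hat p$, then $x(t)\le\Theta_{t-t_0}(p)$ for $t\ge t_0$.
\item[(iii)] Let $z$ be $C^1$ with $\dot z\ge F(z)$ and $z\ge p$ on $[a,b]$, and let $z(a)\ge\Theta_s(p)$ for some $s\ge0$. Then $z(t)\ge\Theta_{s+t-a}(p)$ on $[a,b]$.
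\end{itemize}
\end{lem}

\begin{IEEEproof}
(i) Write $\theta(t)=\Theta_t(p)$, and let $t'\ge0$ be minimal such that $F_i(\theta)<0$ on $(t',t]$. Then $\theta_i$ is constant on $[t',t]$, so~\eqref{eq:qm} gives $F_i(\theta(t'))\le F_i(\theta(t))<0$. By continuity and minimality, $t'=0$.

(ii) Work on a compact time interval, and put $\theta(t)=\Theta_{t-t_0}(p)$ and $e(t)=\max_{s\in[t_0,t]}|(x(s)-\theta(s))^+|$. Since $\theta$ is nondecreasing, $x_t\le\hat v$ for $v=\theta(t)+e(t)1_n$. Whenever $x_i(t)>\theta_i(t)$, inequality~\eqref{eq:R3} gives $\dot x_i\le\dot\theta_i+(L+K)e$, where $L$ is a local Lipschitz constant of $F$. Thus $e(t)\le(L+K)\int_{t_0}^te$, and $e\equiv0$ by Gronwall's inequality.

(iii) Put $\theta(t)=\Theta_{s+t-a}(p)$. If $\theta_i(t)>z_i(t)$, then $\theta_i(t)>p_i$, so $\dot\theta_i=F_i(\theta)$ by (i). Now apply Lemma~\ref{lem:ode}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dich}]
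If $F(v)\ge0$ with $v\ne0$, then the solution starting from $\hat v$ stays above $v$ by Lemma~\ref{lem:dde}, so the realization is not GAS. Assume from now on that~\eqref{eq:N} holds.

Fix $s>0$, and suppose that for arbitrarily small $\delta>0$ the orbit $\Theta_t(\delta1_n)$ reaches a point $v^\delta$ of norm $s$. By Lemma~\ref{lem:theta}(i), for each $i$ either $v^\delta_i=\delta$ or $F_i(v^\delta)\ge0$. A limit point $v$ as $\delta\to0$ has norm $s$, and for each $i$ either $v_i=0$ or $F_i(v)\ge0$. By~\eqref{eq:qm}, $v_i=0$ also implies $F_i(v)\ge0$, so~\eqref{eq:N} is contradicted. Hence $|\Theta_t(\delta1_n)|<s$ for all $t$ when $\delta$ is small, and Lemma~\ref{lem:theta}(ii) gives stability.

Let $x$ be a bounded solution, $\bar x=\limsup_{t\to\infty}x(t)$, and $v=\bar x+\delta1_n$ with $0<\delta\le1$. For large $t$ we have $x_t\le\hat v$, so $\dot x_i\le F_i(v)+K(v_i-x_i)$ with $K$ independent of $\delta$. It follows that $\bar x_i\le v_i+F_i(v)/K$, that is, $F_i(v)\ge-K\delta$. Letting $\delta\to0$ gives $F(\bar x)\ge0$, and so $\bar x=0$.
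\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
The implication (a)$\Rightarrow$(b) is immediate.

\textbf{Step 1:} (c)$\Rightarrow$(a). Each $p$ lies below an equilibrium of $\Theta$, so every orbit of $\Theta$ is bounded. By Lemma~\ref{lem:theta}(ii), so is every solution of every realization. It remains to check~\eqref{eq:N}. If $F(p)\ge0$, then $F(\Theta_t(p))\ge0$ for all $t$, by Lemma~\ref{lem:theta}(i) and~\eqref{eq:qm}. The limit of this orbit is therefore a zero of $F$ lying above $p$, whence $p=0$.

\textbf{Step 2:} (b)$\Rightarrow$(c), and the final assertion. Taking $\kappa=0$ in (b) shows that~\eqref{eq:undel} is GAS, so the origin is the only zero of $F$. Suppose that no $v\ge w$ satisfies $F(v)\le0$. We construct a gain that holds the solution above $w$, and so forces it to follow $\theta(t)=\Theta_t(w)$.

The orbit $\theta$ has no limit, so $\Sigma(t)=\sum_i\theta_i(t)$ increases to $\infty$ on the maximal interval $[0,t^*)$, where $t^*\le\infty$. For $s\ge\Sigma(0)$, the number $t(s)=\sup\{t<t^*\colon\Sigma(t)\le s\}$ is finite and nondecreasing in $s$. Choose a continuous, nondecreasing, piecewise linear $\chi\colon\R_+\to\R_+$ with $\chi(s)\ge se^{t(s)}$ for these $s$, and let $\kappa(x)=\chi(\sum_ix_i)$. Then
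\begin{equation} \label{eq:gain}
x\ge\theta(t)\ \Rightarrow\ \kappa(x)\ge\Sigma(t)e^t .
\end{equation}
By~\eqref{eq:qm}, setting the other coordinates to zero, there is $M\ge0$ such that $F_i(x)\ge-M$ whenever $x_i\le w_i+1$.

Given $\tau>0$, choose $t_0\in[0,t^*)$ with $\Sigma(t_0)(e^\tau-1)>M$. Let $x$ solve~\eqref{eq:test} with $x(t)=\theta(t_0)+2e^{-t}1_n$ on $[t_0-\tau,t_0]$. We claim that $x(t)\gg w+e^{-t}1_n$ as long as $x$ exists and $t<t^*$. Otherwise, let $t_1>t_0$ be the first time at which equality holds in some component $i$, so that $\dot x_i(t_1)<0$. Since $\dot x\ge F(x)$, Lemma~\ref{lem:theta}(iii) gives $x(t_1)\ge\theta(t_1)$. Also $x_i(t_1-\tau)-x_i(t_1)\ge e^{-t_1}(e^\tau-1)$. By~\eqref{eq:gain},
\[
\dot x_i(t_1)\ge-M+\Sigma(t_1)(e^\tau-1)>0,
\]
a contradiction. The claim and Lemma~\ref{lem:theta}(iii) give $x\ge\theta$ for as long as both exist, so $x$ is unbounded.

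\textbf{Step 3:} (c)$\Leftrightarrow$(d). Under (c), system~\eqref{eq:undel} is GAS by Step~1. A solution starting at a point $v\ge w+1_n$ with $F(v)\le0$ stays below $v$, and stays above $w$ for a short time. This gives (d).

For the converse we use the running minimum of a trajectory, as in~\cite{rrd,dl}. Given $y$ as in (d), let $v=\min_{[0,T]}y\ge w$. Since $y_i(T)\le y_i(0)$, the minimum of $y_i$ is attained at some $s\in(0,T]$, where $\dot y_i(s)\le0$. Then~\eqref{eq:qm} gives $F_i(v)\le F_i(y(s))\le0$.
\end{IEEEproof}

We turn to Theorem~\ref{thm:lip}. Until the end of its proof, $L>0$ is a global Lipschitz constant of $F$. In particular $F_i(x)\ge-Lx_i$, and $\Theta_t$ is defined for all $t\ge0$.

The idea is to compare the delayed systems and~\eqref{eq:H} through a map that alternates growth with a single step of decay. For $T>0$ and $0<c\le1/L$, define $\Phi\colon\R^n_+\to\R^n_+$ by
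\begin{equation} \label{eq:Phi}
\Phi(p)=u-cF^-(u),\qquad u=\Theta_T(p).
\end{equation}
It will be easy to bound either kind of system from above by iterates of $\Phi$. The difficulty is to bound those iterates by a solution of the other kind. The next definition isolates the property needed.

\begin{defn} \label{def:slow}
A $C^1$ function $z\colon\R_+\to\R^n_+$ is \emph{$(T,\eta)$-slow} if $\dot z\ge F(z)$ and the following holds for all $i$, $s\ge0$, $a\in\R$ and $M\ge0$. If $z_i\ge a$ on $[s,s+T]$, and $F_i(z(t))\ge-M$ at every $t\in[s+T,s+2T]$ with $z_i(t)<a$, then $z_i\ge a-\eta M$ on $[s+T,s+2T]$.
\end{defn}

Solutions of~\eqref{eq:H} are $(T,\epsilon T)$-slow, because $\dot z_i\ge-\epsilon M$ while $z_i<a$. Solutions of~\eqref{eq:test} with $\tau=T$ and constant $\kappa>0$ are $(T,1/\kappa)$-slow, because $\dot z_i\ge-M+\kappa(a-z_i)>0$ while $z_i<a-M/\kappa$.

\begin{lem} \label{lem:key}
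Put $C=e^{LT}$ and
\begin{equation} \label{eq:eta}
\eta=\frac{c}{2n(1+nC^{2n})}.
\end{equation}
If $z$ is $(T,\eta)$-slow and $z(0)\ge C^{n+1}p$, then $\Phi^{nm}(p)\le z(nmT)$ for all integers $m\ge0$.
\end{lem}

\begin{IEEEproof}
Since $\dot z\ge-Lz$, we have $z\ge p$ on $[0,(n+1)T]$. We show that this property alone implies
\begin{equation} \label{eq:claim}
z\ge\Phi^n(p)\quad\text{on }[nT,(2n+1)T].
\end{equation}
The lemma then follows by shifting time by $nT$ and repeating.

In outline, we measure how far $z$ falls below the iterates of $\Phi$. At each iteration, the component with the largest shortfall acquires a surplus that is large enough to last through the remaining iterations. After $n$ iterations no component is left.

\textbf{Step 1:} Propagation of shortfalls and surpluses. Let $p^k=\Phi^k(p)$ and $u^k=\Theta_T(p^k)$, so that $p^{k+1}\le u^k$. Define
\[
\ell^k=\min_{[kT,(2n+1)T]}z,\qquad \delta_k=|(u^k-\ell^{k+1})^+|.
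\]
By Lemma~\ref{lem:theta}(iii), used inductively for the second statement, we have for $0\le k\le n-1$
\begin{gather}
\ell^{k+1}\ge\Theta_T(\ell^k), \label{eq:ell}\\
z\ge u^k\quad\text{on }[(k+1)T,(n+1)T]. \label{eq:early}
\end{gather}
The map $\Theta_T$ has Lipschitz constant $C$. For $q'\le q$ we have $F_i^+(q)-F_i^+(q')\ge-L(q_i-q_i')$, and therefore $\Theta_T(q)_i-\Theta_T(q')_i\ge C^{-1}(q_i-q'_i)$. Comparing two arbitrary points $q,q'$ with $q\wedge q'$ gives
\[
\Theta_T(q)_i-\Theta_T(q')_i\ge C^{-1}(q_i-q'_i)^+-C|(q'-q)^+|.
\]
Take $q=\ell^j$ and $q'=p^j\le u^{j-1}$. With~\eqref{eq:ell}, we obtain for $1\le j\le n-1$ and every $i$
\begin{equation} \label{eq:prop}
\ell^{j+1}_i-u^j_i\ge C^{-1}(\ell^j_i-p^j_i)^+-C\delta_{j-1}.
\end{equation}
In particular, $\delta_j\le C\delta_{j-1}$.

Suppose that~\eqref{eq:claim} fails, that is, $\ell^n\not\ge p^n$. Then $\delta_{n-1}>0$, and hence $\delta_k>0$ for all $0\le k\le n-1$. For each such $k$ choose an index $i_k$ with $u^k_{i_k}-\ell^{k+1}_{i_k}=\delta_k$.

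\textbf{Step 2:} Creation of a surplus. Fix $k$ and write $i=i_k$. At any time in $[(k+1)T,(2n+1)T]$ at which $z_i<u^k_i$, condition~\eqref{eq:qm} gives
\[
F_i(z)\ge F_i(z\wedge u^k)\ge-M,\qquad M:=F^-_i(u^k)+L\delta_k .
\]
By~\eqref{eq:early}, $z_i\ge u^k_i$ on $[(k+1)T,(n+1)T]$, an interval of length at least $T$. Applying Definition~\ref{def:slow} on the next $n$ intervals of length $T$ yields $\delta_k\le n\eta M$. Since $n\eta L\le1/2$, it follows that $\delta_k\le2n\eta F_i^-(u^k)$. Hence, by~\eqref{eq:Phi} and~\eqref{eq:eta},
\begin{equation} \label{eq:surplus}
\ell^{k+1}_i-p^{k+1}_i=cF^-_i(u^k)-\delta_k\ge nC^{2n}\delta_k .
\end{equation}

\textbf{Step 3:} Persistence of the surplus. Keep $i=i_k$, and let $k<j\le n-1$. We have $C\delta_{j-1}\le C^n\delta_k$ and $p^{j+1}\le u^j$. Induction on $j$, using~\eqref{eq:prop} and starting from~\eqref{eq:surplus}, gives
\begin{align*}
\ell_i^{j+1}-p_i^{j+1}&\ge\ell^{j+1}_i-u^j_i\\
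&\ge\big(nC^{2n-(j-k)}-(j-k)C^n\big)\delta_k\ge0 .
\end{align*}
As $\delta_j>0$, this shows that $i_j\ne i_k$. Together with~\eqref{eq:surplus}, it also shows that $\ell^n_{i_k}\ge p^n_{i_k}$ for every $k$. The $n$ indices $i_0,\dots,i_{n-1}$ are distinct, so $\ell^n\ge p^n$. This contradiction proves~\eqref{eq:claim}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lip}]
The implication (a)$\Rightarrow$(b) is immediate. Each of the four conditions includes GAS of~\eqref{eq:undel}, and hence implies~\eqref{eq:N}. The field $H_\epsilon$ has the same signs as $F$ for $\epsilon>0$, so it satisfies~\eqref{eq:N} as well. By Lemma~\ref{lem:dich}, it suffices to prove boundedness in order to establish (a) or (c).

\textbf{Step 1:} (c)$\Rightarrow$(a). Consider a uniform realization with delay bound $r$ and constant $K$, which we may assume is at least $L$. Define $\Phi$ with $T=2r$ and $c=(1-e^{-Kr})/K$.

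Let $x_{t_0}\le\hat p$ and $u=\Theta_T(p)$. By Lemma~\ref{lem:theta}(ii), $x$ exists for all future time and $x\le u$ on $[t_0-r,t_0+T]$. Thus $\dot x_i\le F_i(u)+K(u_i-x_i)$ on $[t_0,t_0+T]$, which gives
\begin{equation} \label{eq:decay}
x_i(t)\le u_i-\frac{1-e^{-K(t-t_0)}}{K}\,F_i^-(u)
\end{equation}
on that interval. So the segment $x_{t_0+T}$ is bounded above by $\Phi(p)$, and by induction $x_{t_0+kT}$ is bounded above by $\Phi^k(p)$.

Take $\epsilon=\eta/T\le1$, with $\eta$ as in~\eqref{eq:eta}. The solution of~\eqref{eq:H} with $z(0)=C^{n+1}p$ is $(T,\eta)$-slow, and by (c) it is bounded above by some vector $q$. Lemma~\ref{lem:key} gives $\Phi^{nm}(p)\le q$ for all $m$. By Lemma~\ref{lem:theta}(ii), $x(t)\le\Theta_{nT}(q)$ for all $t\ge t_0$.

\textbf{Step 2:} (b)$\Rightarrow$(c). Fix $\epsilon\in(0,1]$, and define $\Phi$ with $T=\tau$ and $c=\epsilon(1-e^{-LT})/L$. Let $y$ solve~\eqref{eq:H} with $y(0)\le p$, and let $u=\Theta_T(p)$. Since $H_\epsilon\le F^+$, we have $y(t)\le\Theta_t(p)\le u$ on $[0,T]$. On this interval $\dot y_i\le H_{\epsilon,i}(u)+L(u_i-y_i)$, so $y(T)\le\Phi(p)$ as in~\eqref{eq:decay}. By induction, $y(kT)\le\Phi^k(p)$.

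Take $\kappa=1/\eta$. The solution $z$ of~\eqref{eq:test} with constant initial segment $C^{n+1}p$ is $(T,\eta)$-slow, and by (b) it is bounded above by some $q$. Lemma~\ref{lem:key} gives $y(nmT)\le q$ for all $m$, so $y\le\Theta_{nT}(q)$ at all times.

\textbf{Step 3:} (c)$\Leftrightarrow$(d). If the diagonal entries of $D(t)$ lie in $[d_-,d_+]$, then $D(t)F\le d_+H_\epsilon$ with $\epsilon=d_-/d_+$. By Lemma~\ref{lem:ode}, each solution of $\dot z=D(t)F(z)$ is dominated by the solution of $\dot z=d_+H_\epsilon(z)$ with the same initial value. Thus (c) implies (d). Conversely, each solution of~\eqref{eq:H} solves $\dot z=D(t)F(z)$ for a measurable $D$ with diagonal entries in $\{\epsilon,1\}$, so it is bounded under (d).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:plane}]
Necessity follows from (d). For sufficiency, $D=I$ gives~\eqref{eq:N}, so we need only bound an arbitrary solution $z$ of~\eqref{eq:H}. If $F(z(s))\le0$ for some $s$, then $z(t)\le z(s)$ for $t\ge s$. Otherwise, by~\eqref{eq:N}, $z$ remains in the union of the disjoint relatively open sets $\{F_1>0>F_2\}$ and $\{F_2>0>F_1\}$, and hence in one of them. It then solves $\dot z=DF(z)$ with $D=\operatorname{diag}(1,\epsilon)$ or $D=\operatorname{diag}(\epsilon,1)$, and is bounded.
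\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cex}]
The field~\eqref{eq:cexF} is a polynomial in $e^{-x_1}$ and $e^{-x_2}$, so it is globally Lipschitz on $\R^2_+$. The off-diagonal entries of its Jacobian are $\sigma(x_1)e^{-x_2}\ge0$ and $e^{-x_1}>0$. At the origin both eigenvalues equal $-1$. Condition~\eqref{eq:N} holds, because $F_1\ge0$ forces $x_1=0$, and then $F_2\ge0$ forces $x_2=0$.

Let $\tau=0$. Then $x_1$ is nonincreasing, and $U=(e^{x_1}-1)e^{x_2}$ satisfies
\[
\dot U=-U\big(1+\sigma(x_2)\big)e^{-x_2}\le-(e^{x_1}-1)\le-\sigma(x_1).
\]
Since $\dot x_2\le\sigma(x_1)$, the sum $U+x_2$ is nonincreasing. All solutions are therefore bounded, and the system is GAS by Lemma~\ref{lem:dich}.

Let $\tau>0$. Choose $1<\beta<\alpha<1+\tau$ and put $\xi(t)=(\alpha/t,\ \beta\log t)$. Using $\sigma(s)\le s$ and $\xi_1(t-\tau)-\xi_1(t)\ge\alpha\tau/t^2$, we find for $t>1+\tau$ that
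\begin{align*}
&F_1(\xi)-\xi_1(t)+\xi_1(t-\tau)-\dot\xi_1\\
&\hspace{5em}\ge\alpha t^{-2}\big(1+\tau-\alpha-t^{1-\beta}\big),\\
&F_2(\xi)-\dot\xi_2\ge\sigma(\alpha/t)-t^{-\beta}-\beta/t\\
&\hspace{5em}=\big(\alpha-\beta+o(1)\big)/t .
\end{align*}
Both expressions are positive for all $t$ beyond some $t_0$. By Lemma~\ref{lem:dde}, the solution of~\eqref{eq:cex} with $x_{t_0}=\xi_{t_0}$ satisfies $x_2(t)\ge\beta\log t$ for $t\ge t_0$.
\end{IEEEproof}

\section{Discussion} \label{sec:discussion}

\subsection{Trajectories from infinity}

Suppose, as in~\cite[Theorem~1]{dl}, that~\eqref{eq:undel} has a solution $y$ with $y_i(t)\to\infty$ as $t\to-\infty$ and $y_i(t)\to0$ as $t\to\infty$ for every $i$. Every zero of $F$ lies below $y(t)$ for some $t$, hence for all later $t$, and so is the origin. Given $w$, choose $t_1$ with $y\ge w$ on $(-\infty,t_1]$, and then $t_0<t_1$ with $y(t_0)\ge y(t_1)$. Step~3 of the proof of Theorem~\ref{thm:all}, applied on $[t_0,t_1]$, gives condition (c). That theorem of~\cite{dl} is thus recovered. Its hypothesis is not necessary even for $n=1$, since $F(x)=-x^3$ satisfies (c) but has no nonzero solution defined for all negative times.

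Condition (d) also applies to every globally Lipschitz system~\eqref{eq:undel} that is globally exponentially stable. In that case there is $T>0$, independent of $s$, such that $y(0)=s1_n$ implies $y(T)\le y(0)$, while $y\ge e^{-LT}s1_n$ on $[0,T]$. So local exponential stability cannot be improved to global exponential stability in Theorem~\ref{thm:cex}.

\subsection{A system separating the two criteria}

Let $h(s)=s^2/(1+s^2)$ and
\[
F(x)=\big(-x_1+h(x_2),\ x_1-2h(x_2)\big).
\]
This example comes from~\cite{rrd}, and one additive realization of it is treated by a separate argument in~\cite{dl}. Since $F_2>0$ when $x_1\ge2$, condition (c) of Theorem~\ref{thm:all} fails, and no test based on large points with $F\le0$ can prove GAS.

On the other hand, $F_1+F_2=-h(x_2)$. This gives~\eqref{eq:N}, and it shows that $z_1/d_1+z_2/d_2$ is nonincreasing along $\dot z=\operatorname{diag}(d_1,d_2)F(z)$. By Lemma~\ref{lem:dich} and Corollary~\ref{cor:plane}, \emph{every} uniform realization is GAS. By Theorem~\ref{thm:all}, some nonuniform realization has unbounded solutions for every positive delay. Uniformity therefore cannot be dropped from Theorem~\ref{thm:lip}.

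\subsection{Delays in the interconnections only}

In~\eqref{eq:cex}, the delay slows the decay of $x_1$ just enough for $x_2$ to escape. This sensitivity to the decay rate of an input is familiar from nonlinear cascades~\cite{aas}. It does not require any component to depend on its own past. With $F$ from~\eqref{eq:cexF}, consider
\begin{align*}
\dot x_1(t)&=F_1(x_1(t),x_2(t))-x_1(t)+x_3(t-\tau),\\
\dot x_2(t)&=F_2(x_1(t),x_2(t)),\\
\dot x_3(t)&=F_1(x_3(t),x_2(t))-x_3(t)+x_1(t-\tau).
\end{align*}
This system is monotone. Its solutions with $x_1\equiv x_3$ are those of~\eqref{eq:cex}, and every solution is dominated by one of these. It is therefore GAS for $\tau=0$ and has unbounded solutions for every $\tau>0$.

\section{Conclusions} \label{sec:conclusions}

Delays can destroy the global stability of a monotone system, and they can do so only by making solutions unbounded. We have characterized the undelayed vector fields for which this never happens, both among all monotone realizations and among the globally Lipschitz ones. In each case the criterion concerns the ordinary differential equations~\eqref{eq:H}, and a single constant delay detects its failure.

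We have not found an exact criterion in terms of $F$ alone for the intermediate class of additive systems~\eqref{eq:add} in which $f$ is only locally Lipschitz. For that class, condition (c) of Theorem~\ref{thm:all} is sufficient and Lemma~\ref{lem:dich} decides each individual system in terms of boundedness, but the gain used to prove necessity in Theorem~\ref{thm:all} need not give an additive system.

\section*{Appendix A\\Comparison properties}

The first lemma is the Kamke comparison principle, in a form that requires the differential inequalities only where the order is violated.

\begin{lem} \label{lem:ode}
Let $H$ be locally Lipschitz and quasimonotone on $\R^n_+$, and let $y,z\colon[a,b]\to\R^n_+$ be Lipschitz with $y(a)\le z(a)$. Suppose that, for each $i$, $\dot y_i\le H_i(y)$ and $\dot z_i\ge H_i(z)$ at almost every time at which $y_i>z_i$. Then $y\le z$ on $[a,b]$.
\end{lem}

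\begin{IEEEproof}
At those times, $\dot y_i-\dot z_i\le H_i(y\vee z)-H_i(z)\le Le$, where $e=|(y-z)^+|$ and $L$ is a local Lipschitz constant. Hence $e(t)\le L\int_a^te$, and $e\equiv0$.
\end{IEEEproof}

The second is~\cite[Theorem~5.1.1]{smith}, applied to $G$ and $G-q(t)$ with $q(t)=G(t,\xi_t)-\dot\xi(t)\ge0$, after extending $G$ to all continuous $\phi$ as $G(t,\phi^+)$.

\begin{lem} \label{lem:dde}
Let $x$ solve a realization~\eqref{eq:del}. Let $\xi\ge0$ be $C^1$ with $\dot\xi(t)\le G(t,\xi_t)$ for $t\ge t_0$, and let $\xi_{t_0}\le x_{t_0}$. Then $\xi(t)\le x(t)$ for all $t\ge t_0$ at which both are defined.
\end{lem}

\section*{Appendix B\\Constant scalings}

\begin{prop}
For every $n\ge3$ there is a globally Lipschitz quasimonotone $F$ with $F(0)=0$ such that $\dot x=DF(x)$ is GAS for every constant positive diagonal $D$, while~\eqref{eq:H} has an unbounded solution for $\epsilon=1/8$.
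\end{prop}

\begin{IEEEproof}
We may take $n=3$ and append equations $\dot x_i=-x_i$. In the construction, $x_3$ can advance from $k$ to $k+1$ only if one of $x_1,x_2$ rises sufficiently before the other decays. Their roles alternate with $k$, so no constant ratio of speeds succeeds at every stage.

For $k\ge1$, write $y_k=x_1$ if $k$ is odd and $y_k=x_2$ if $k$ is even. Put
\begin{gather*}
\rho_k=10^{-k},\qquad\omega_k=\rho_k-\rho_{k+1}/4,\\
\beta_k=10^{-4k^2},\qquad\gamma_k=\beta_k/\rho_k .
\end{gather*}
Then $\beta_k\le\rho_{k+1}/100$, $\gamma_k$ is decreasing, and $\gamma_k/\beta_{k-1}\to0$. Define $h_k$ for $k\ge1$, and $l_k,q_k$ for $k\ge2$, by
\begin{align*}
h_k&=-\beta_{k+1}-(y_k-\rho_k)^+-(k-x_3)^+,\\
l_k&=\beta_k-(y_k-\rho_k)^+-(k-x_3)^+-(\omega_{k-1}-y_{k-1})^+,\\
q_k&=\gamma_k-\operatorname{dist}(x_3,[k-1,k])-(\omega_{k-1}-y_{k-1})^+ .
\end{align*}
Let $F_1$ be the maximum of $-x_1$ and all $h_k,l_k$ with $k$ odd. Let $F_2$ be the maximum of $-x_2$ and all $h_k,l_k$ with $k$ even. Let $F_3$ be the maximum of $-x_3$ and all $q_k$. These maxima are locally finite, and $F$ is quasimonotone and globally Lipschitz with $F(0)=0$. Since $\omega_{j-1}=9.75\rho_j$, we have
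\begin{equation} \label{eq:lj}
l_j\le-\rho_j\quad\text{if }y_{j-1}\le y_j\text{ or }y_{j-1}\le2\rho_j .
\end{equation}
So if $\mu:=x_1\vee x_2>0$, then $F_i<0$ for each $i\in\{1,2\}$ with $x_i=\mu$. If $\mu=0$, then every $q_k$ is negative. This proves~\eqref{eq:N}.

\textbf{Step 1:} Unboundedness for $\epsilon=1/8$. For $k\ge2$, consider the following path from $(y_{k-1},y_k,x_3)=(\rho_{k-1},0,k-1)$. It has two phases, each of duration $\rho_k/\beta_k=1/\gamma_k$. In the first, $x_3$ rises to $k$ at speed $\gamma_k$ while $y_k=0$. In the second, $y_k$ rises to $\rho_k$ at speed $\beta_k$ while $x_3=k$. Throughout, $y_{k-1}$ falls at speed $\beta_k/8$, and so stays in $[\omega_{k-1},\rho_{k-1}]$.

Along this path $h_{k-1}=-\beta_k$ and $q_k=\gamma_k$, and in the second phase $l_k=\beta_k$. It therefore satisfies $\dot x\le H_{1/8}(x)$. Its endpoint dominates the starting point of the path for $k+1$. By Lemma~\ref{lem:ode}, the solution of~\eqref{eq:H} from $(\rho_1,0,1)$ is unbounded.

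\textbf{Step 2:} Boundedness for $D=\operatorname{diag}(d_1,d_2,d_3)$. Along any solution, $\mu$ is nonincreasing. Let $d=d_1\wedge d_2$. Choose $k$ large, with $x_3(0)\le k-1$, and of the parity for which $y_k$ has the scaling factor $d$. Suppose that $x_3$ reaches $k-\frac12$ and $k+\frac12$, for the first time at $t_1$ and $t_2$ respectively. For $x_3\in[k-\frac34,k-\frac12]$ we have $F_3\le\gamma_k$. Hence, for $k$ large enough,
\[
t_1\ge\frac1{4d_3\gamma_k}\ge\frac{2\mu(0)}{d\beta_{k-1}} .
\]

On $[0,t_1]$, all $h_j,l_j$ with $j\ge k$ are at most $-\frac14$, and $h_j\le-\beta_{k-1}$ for $j\le k-2$. By~\eqref{eq:lj} and the form of $h_{k-1}$, the quantity $\mu$ falls at speed at least $d\beta_{k-1}$ while it exceeds $\rho_{k-1}+\beta_{k-1}$. Thus $\mu\le\rho_{k-1}+\beta_{k-1}$ from time $t_1/2$ onward. From then on, \eqref{eq:lj} gives $l_j\le-\beta_{k-1}$ for all $j\le k-1$. So on $[t_1/2,t_1]$ the variable $y_k$ falls at speed at least $d\beta_{k-1}$ while it exceeds $\beta_{k-1}$, and $y_k(t_1)\le\beta_{k-1}$.

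On $[t_1,t_2]$, all $h_j,l_j$ with $j\ge k+1$ are at most $-\frac14$. Hence $y_{k-1}$ falls at speed at least $d\beta_k$ while it exceeds $\beta_k$. The variable $y_k$ rises at speed at most $d\beta_k$, and only when $l_k>0$, which requires $y_{k-1}>\omega_{k-1}-\beta_k$. Its total rise is therefore at most $\rho_{k-1}+\beta_{k-1}-\omega_{k-1}+\beta_k$, and
\[
y_k(t_2)\le\rho_k/4+3\beta_{k-1}\le\rho_k/2 .
\]
At time $t_2$ this gives $q_{k+1}<0$, while $q_j\le\gamma_j-\frac12<0$ for $j\ne k+1$. Thus $\dot x_3(t_2)<0$, which contradicts the definition of $t_2$. All solutions are bounded, and Lemma~\ref{lem:dich}, applied to $DF$, gives GAS.
\end{IEEEproof}

\end{document}
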